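\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}

\begin{document}

\title{Local derivations in $*$-semisimple Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach $*$-algebra is $*$-semisimple if it has a faithful $*$-representation
on a Hilbert space. We give a short proof that local derivations of such
algebras are derivations. This applies to $L^1(G)$ for every locally compact
group $G$. For unimodular groups and continuous maps, the result is due to
Alaminos, Bre\v sar, Extremera, Godoy, and Villena. The present proof needs
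neither of these restrictions, and it uses neither a trace nor the solution of
the derivation problem for group algebras.
\end{abstract}

\maketitle

\section{Introduction}

The starting point of this note is \cite[Theorem~3.3]{ABEGV}, where Alaminos,
Bre\v sar, Extremera, Godoy, and Villena proved that continuous local
derivations of the group algebra $L^1(G)$ are derivations whenever the locally
compact group $G$ is unimodular. They left the general case open. Here a
\emph{local derivation} of an algebra $A$ is a linear map $D\colon A\to A$ that
agrees at each point with some derivation of $A$, which may vary with the point.
The notion goes back to Kadison~\cite{K2} and to Larson and Sourour~\cite{LS}.

The proof in \cite{ABEGV} rests on the solution of the derivation problem
\cite{Lo,BGM}, according to which each derivation of $L^1(G)$ is the commutator
with a measure. Our aim is a proof that does without it. The idea is that a
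derivation respecting the involution generates $*$-automorphisms, and these
cannot change the largest $C^*$-norm of the algebra. A local derivation
respecting the involution agrees with such a derivation at each self-adjoint
element, so its own flow does not change the norm of these elements either. The
flow therefore consists of positive maps, and the Leibniz rule for squares
follows by differentiating Kadison's inequality.

All we need to know about $L^1(G)$ is that it has the following standard
property.

\begin{definition}
A complex Banach algebra with an isometric involution is
\emph{$*$-semisimple} if it has an injective $*$-representation on a Hilbert
space.
\end{definition}

Section~\ref{s2} collects the basic facts about these algebras.

In Section~\ref{s3} we prove that their continuous local derivations are
derivations, which gives the theorem on $L^1(G)$ for every $G$. We then remove
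the continuity assumption, and close the section with a comparison with earlier
work.

The proof uses Kadison's inequality and the fact that Jordan derivations are
derivations. Both are classical, and Section~\ref{s4} gives short proofs of the
cases we need. Apart from elementary Banach algebra and $C^*$-algebra theory,
the only result taken on trust is thus the following theorem of Johnson and
Sinclair~\cite{JS}: \emph{every derivation from a semisimple Banach algebra to
itself is continuous}.

\section{$*$-semisimple Banach algebras}\label{s2}

Algebras need not be unital. For an element $x$ of a $*$-semisimple Banach
algebra $A$, we put
\[
\|x\|_*=\sup_\pi\|\pi(x)\|,
\]
where $\pi$ runs through all $*$-representations of $A$ on Hilbert spaces. This
is the enveloping $C^*$-norm. We recall its well-known properties.

\begin{proposition}\label{norm}
Let $A$ be a $*$-semisimple Banach algebra.
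\begin{enumerate}
\item[(i)] $\|\cdot\|_*$ is a $C^*$-norm on $A$, and $\|x\|_*\le\|x\|$ for all
$x\in A$.
\item[(ii)] Every $*$-automorphism of $A$ preserves $\|\cdot\|_*$.
\item[(iii)] Every derivation of $A$ is continuous.
\end{enumerate}
\end{proposition}

\begin{proof}
Homomorphisms do not increase the spectral radius $r$, so
\[
\|\pi(x)\|^2=r\bigl(\pi(x^*x)\bigr)\le r(x^*x)\le\|x\|^2
\]
for every $*$-representation $\pi$. As some $\pi$ is injective, (i) follows.
Composition with a $*$-automorphism permutes the $*$-representations, which
gives~(ii). If $x$ lies in the radical of $A$, then
$\|x\|_*^2\le r(x^*x)=0$. Hence $A$ is semisimple, and the Johnson--Sinclair
theorem gives~(iii).
\end{proof}

By (i), the completion of $A$ in $\|\cdot\|_*$ is a $C^*$-algebra containing
$A$. We denote it by $C^*(A)$.

The unitization $\C1\oplus A$, normed by $\|\alpha1+x\|=|\alpha|+\|x\|$, is
again $*$-semisimple. Indeed, if $\pi$ is an injective $*$-representation of $A$
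on $H$, then $\alpha1+x\mapsto(\alpha I+\pi(x))\oplus\alpha$ is one of
$\C1\oplus A$ on $H\oplus\C$.

Examples include $C^*$-algebras and Schatten classes. The example that matters
here is $L^1(G)$, with convolution and the involution
$f^*(s)=\Delta(s^{-1})\overline{f(s^{-1})}$, where $\Delta$ is the modular
function of $G$.

\begin{proposition}\label{group}
For every locally compact group $G$, the algebra $L^1(G)$ is $*$-semisimple.
\end{proposition}

\begin{proof}
The left regular representation $\lambda(f)\xi=f\ast\xi$ on $L^2(G)$ is a
$*$-representation. If $\lambda(f)=0$, let $\xi$ run through an approximate
identity of $L^1(G)$ consisting of compactly supported continuous functions. We
get $f=0$.
\end{proof}

\section{Derivations}\label{s3}

Throughout this section, $A$ is a $*$-semisimple Banach algebra. For a linear
map $D\colon A\to A$ we put $D^\sharp(x)=D(x^*)^*$, and we call $D$
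\emph{symmetric} if $D^\sharp=D$. If $\delta$ is a derivation, then so is
$\delta^\sharp$. If $D$ agrees with $\delta$ at $x^*$, then $D^\sharp$ agrees
with $\delta^\sharp$ at $x$. Since local derivations form a linear space,
\begin{equation}\label{parts}
D=\frac{D+D^\sharp}{2}+i\,\frac{D-D^\sharp}{2i}
\end{equation}
expresses any local derivation $D$ through two symmetric ones. They are
continuous if $D$ is.

Recall that $D$ is a \emph{Jordan derivation} if $D(x^2)=D(x)x+xD(x)$ for all
$x\in A$. The two classical facts mentioned in the introduction are the
following.
\begin{enumerate}
\item[(K)] If $T$ is a continuous positive linear map from a unital
$C^*$-algebra to itself and $T(1)=1$, then $T(x^2)\ge T(x)^2$ for every
self-adjoint $x$ (Kadison~\cite{K1}).
\item[(J)] Every symmetric Jordan derivation of $A$ is a derivation (a special
case of Cusack's theorem~\cite{C}).
\end{enumerate}

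We begin by recording what locality says about the norm $\|\cdot\|_*$. The
parameters $s$ and $t$ below are real.

\begin{proposition}\label{tangent}
If $D$ is a symmetric local derivation of $A$ and $y\in A$ is self-adjoint, then
\[
\|y+tD(y)\|_*=\|y\|_*+O(t^2)\qquad(t\to0).
\]
\end{proposition}

\begin{proof}
Choose a derivation $\delta$ with $\delta(y)=D(y)$. Since $y$ and $D(y)$ are
self-adjoint, also $\delta^\sharp(y)=D(y)$. Replacing $\delta$ by
$(\delta+\delta^\sharp)/2$, we may assume that $\delta$ is symmetric. It is
continuous by Proposition~\ref{norm}(iii), so each $e^{t\delta}$ is a
$*$-automorphism of $A$. Hence $\|e^{t\delta}(y)\|_*=\|y\|_*$. Finally,
$e^{t\delta}(y)=y+tD(y)+O(t^2)$ in the norm $\|\cdot\|$, and therefore in the
smaller norm $\|\cdot\|_*$.
\end{proof}

\begin{theorem}\label{main}
A continuous local derivation $D$ of a $*$-semisimple Banach algebra $A$ is a
derivation.
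\end{theorem}

\begin{proof}
Derivations, and hence local derivations, extend to the unitization by sending
$1$ to $0$. In view of this and \eqref{parts}, we may assume that $A$ is unital,
$D(1)=0$, and $D$ is symmetric. The operators $T_t=e^{tD}$ on $A$ are then
symmetric and fix $1$.

Let $x\in A$ be self-adjoint, and put $\varphi(s)=\|T_s(x)\|_*$. For a fixed
$s$, Proposition~\ref{tangent} with $y=T_s(x)$ gives
\[
\varphi(s+t)=\|e^{tD}(y)\|_*=\|y+tD(y)\|_*+O(t^2)=\varphi(s)+O(t^2).
\]
Thus $\varphi'(s)=0$ at every $s$, and $\varphi$ is constant. In other words,
each $T_t$ preserves the norm $\|\cdot\|_*$ of self-adjoint elements.

Taking real and imaginary parts, we see that $T_t$ is bounded for $\|\cdot\|_*$.
Its continuous extension to $C^*(A)$ is still symmetric and isometric on
self-adjoint elements. This extension is positive: if $0\le b\le1$, then
$T_t(b)$ is self-adjoint and $\|1-T_t(b)\|_*=\|1-b\|_*\le1$, so $T_t(b)\ge0$.
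By (K), for every self-adjoint $x\in A$ we have
\[
0\le T_t(x^2)-T_t(x)^2=t\bigl(D(x^2)-D(x)x-xD(x)\bigr)+O(t^2)
\]
in $C^*(A)$. Divide by $t$, and let $t\to0$ from each side. The coefficient of
$t$ is both $\ge0$ and $\le0$, so it vanishes. Polarization gives
\begin{equation}\label{jordan}
D(xy+yx)=D(x)y+xD(y)+D(y)x+yD(x)
\end{equation}
for self-adjoint $x,y\in A$, and then for all $x,y\in A$ by bilinearity. So $D$
is a Jordan derivation, and (J) completes the proof.
\end{proof}

Together with Proposition~\ref{group}, this proves the result we set out to
obtain.

\begin{theorem}\label{L1}
For an arbitrary locally compact group $G$, the continuous local derivations
from $L^1(G)$ to itself are derivations.
\end{theorem}

A few more lines show that continuity is automatic.

\begin{corollary}\label{auto}
Every local derivation of a $*$-semisimple Banach algebra, and in particular of
$L^1(G)$, is continuous and is therefore a derivation.
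\end{corollary}

\begin{proof}
By \eqref{parts}, it suffices to treat a symmetric local derivation $D$. For
self-adjoint $y$, the convex function $t\mapsto\|y+tD(y)\|_*$ has derivative $0$
at $t=0$, by Proposition~\ref{tangent}. Hence
\[
\|y\|_*\le\|y+tD(y)\|_*\qquad(t\in\R).
\]
Suppose that the $x_n$ are self-adjoint, and that $x_n\to0$ and $D(x_n)\to z$ in
$A$. Then $z$ is self-adjoint. Taking $y=x_n-tz$ and letting $n\to\infty$, we
get $t\|z\|_*\le t^2\|D(z)\|_*$ for all $t>0$. Thus $z=0$. By the closed graph
theorem, $D$ is continuous on the real Banach space of self-adjoint elements,
and hence on $A$.
\end{proof}

Theorem~\ref{L1} contains \cite[Theorem~3.3]{ABEGV}. The proof given there
writes each derivation as the commutator with a measure \cite{Lo,BGM}, a
description that itself depends on the continuity of derivations. It then builds
a trace on the span of products from $L^1(G)\cap L^2(G)$, which is where
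unimodularity enters, and applies an algebraic criterion for commutator-simple
algebras. That criterion is neither used nor reproved here. The two proofs have
in common the last step, from Jordan derivations to derivations.
Samei~\cite{Sam1,Sam2}, for several classes of groups, and Johnson~\cite{J}, for
$C^*$-algebras, allow values in arbitrary Banach bimodules. Our method does not
reach such maps, since it exponentiates $D$.

Several ingredients have precedents. Proposition~\ref{tangent} implies that $D$
and $-D$ are dissipative for $\|\cdot\|_*$ on self-adjoint elements. Burgos,
Fern\'andez-Polo, and Peralta \cite[Theorem~2.8]{BFP} used dissipativity to
prove that local triple derivations of JB$^*$-triples are continuous, and the
closed graph argument above is the usual one for dissipative
operators~\cite{LP}. The links between isometry groups, positive maps, and
derivations of $C^*$-algebras are classical \cite[Section~3.2]{BR}, as is the
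differentiation of a Schwarz inequality along a flow~\cite{Lin}. Recently,
Huang, Li, and Li~\cite{HLL} proved that $2$-local derivations of $L^1(G)$ are
derivations for every $G$, using maximizing states and Losert's theorem. In
their problem the Jordan identity is immediate and linearity is the difficulty,
while for local derivations it is the other way round. The new step here is to
compute the exponentials in $A$ but measure them in $C^*(A)$. We know of no
earlier proof of Theorem~\ref{L1} for all groups.

\section{Positive maps and Jordan derivations}\label{s4}

For completeness we prove (K) and (J). Neither argument depends on the results
of Section~\ref{s3}, and no novelty is claimed for them.

\begin{proof}[Proof of \textup{(K)}]
Given $\varepsilon>0$, take a continuous partition of unity $f_1,\dots,f_n$ on
the spectrum of $x$, and real numbers $\alpha_j$ such that
$|t-\alpha_j|\le\varepsilon$ whenever $f_j(t)\ne0$. The elements
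$a_j=T(f_j(x))$ are positive and have sum $1$. With $b=\sum_j\alpha_ja_j$, we
get
\[
0\le\sum_j(\alpha_j1-b)\,a_j\,(\alpha_j1-b)=\sum_j\alpha_j^2a_j-b^2.
\]
As $\varepsilon\to0$, we have $\sum_j\alpha_jf_j(x)\to x$ and
$\sum_j\alpha_j^2f_j(x)\to x^2$. So the right-hand side tends to
$T(x^2)-T(x)^2$.
\end{proof}

The next proof follows Herstein~\cite{Her} and Bre\v sar~\cite{Br}, with a
shortcut provided by the involution. We write $[x,y]=xy-yx$.

\begin{proof}[Proof of \textup{(J)}]
Put $h(x,y)=D(xy)-D(x)y-xD(y)$. A Jordan derivation satisfies \eqref{jordan},
that is, $h(y,x)=-h(x,y)$. Applying \eqref{jordan} to the identity
$2xyx=x(xy+yx)+(xy+yx)x-(x^2y+yx^2)$ gives
\begin{equation}\label{triple}
D(xyx)=D(x)yx+xD(y)x+xyD(x).
\end{equation}
For $z=xy$ we have $xyz+zyx=z^2+xy^2x$. Compute $D$ of the left-hand side by the
linearization of \eqref{triple}, and $D$ of the right-hand side by
\eqref{triple} and the rule for squares. After cancelling the common terms
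$zD(z)+zD(y)x+zyD(x)$, we are left with
\[
\bigl(D(x)y+xD(y)\bigr)xy+D(z)yx=D(z)xy+\bigl(D(x)y+xD(y)\bigr)yx,
\]
which says that
\begin{equation}\label{her}
h(x,y)[x,y]=0\qquad(x,y\in A).
\end{equation}

Now fix self-adjoint $x$ and $y$, and put $k=h(x,y)$ and $u=[x,y]$. Then
$k^*=h(y,x)=-k$ and $u^*=-u$, so $ku=0$ implies $uk=0$. Linearizing \eqref{her}
in each variable gives
\[
k[w,y]+h(w,y)u=0,\qquad k[x,w]+h(x,w)u=0\qquad(w\in A).
\]
Multiplying on the right by $k$, we obtain $k[w,y]k=k[x,w]k=0$. Also,
\eqref{triple} applied to $kuk=0$ gives $kD(u)k=0$. Since
\[
2k=h(x,y)-h(y,x)=D(u)-[D(x),y]-[x,D(y)],
\]
it follows that $k^3=0$. As $k$ is a skew-adjoint element of $C^*(A)$, this
forces $k=0$. By bilinearity, $h$ vanishes identically.
\end{proof}

\end{document}
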